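\documentclass[aps,pra,onecolumn,amsmath]{revtex4-1}
\usepackage{amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Universal damping law of a synthetic Hall tube with arbitrary magnetic flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the damping law for the spin populations of a synthetic Hall tube after the interleg coupling $\Omega$ is suddenly switched on, averaged over the flux threading the tube. For three legs, the population of the initial leg is $\frac13+\frac23J_0(\sqrt3\,\Omega t)$ up to an error of order $(t_x/\Omega)^{2/3}$, where $t_x$ is the tunneling amplitude along the legs. The error bound holds with a single constant for all times and for every magnetic flux per plaquette, rational or irrational. The law extends to any number of legs. The error exponent is $2/3$ for an odd number and $1/2$ for an even number, and both exponents are optimal. The proof rests on the approximate conservation of the direction in which an atom circles the tube.
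\end{abstract}
\maketitle

\section{Introduction}

Internal states of ultracold atoms can serve as the sites of an extra lattice dimension, with Raman couplings supplying an effective magnetic field~\cite{Celi,Mancini,Stuhl}. Coupling the states cyclically produces a Hall tube~\cite{Han19}. It carries a flux $\phi$ through each plaquette and a longitudinal flux $\phi_\mathrm{L}$ along its axis, and it is commonly probed by following the spin populations after a quench.

Han, Bae, and Shin~\cite{Han22} studied a three-leg tube at $\phi\approx\pi/3$, $\pi/2$, and $2\pi/3$ and observed strong damping. Following Luo {\it et al.}~\cite{Luo}, they attributed it to a random $\phi_\mathrm{L}$, simulated the average at these fluxes, and fitted an exponentially damped oscillation. Liang {\it et al.}~\cite{Liang} mapped the tube onto Aubry-Andr\'e chains and showed that irrational flux performs the same average within a single tube. These studies leave open the form of the damping, its dependence on $\phi$, and the possibility of revivals. Perturbation theory in the tunneling $t_x$ does not settle these questions, because its terms grow with time and its resonances are dense in $\phi$. For the Aubry-Andr\'e model itself, a Bessel function is known to give the Loschmidt amplitude of limiting quenches~\cite{Yang}. Rigorous long-time decay rates are known for the propagator~\cite{Bambusi} and the return amplitude~\cite{Wang}. They require a Diophantine frequency, and Ref.~\cite{Wang} shows that power-law decay can fail without this condition.

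In this paper, we prove that the averaged population of the initial leg of a three-leg tube obeys
\begin{equation}\label{eq:three}
n_1(t)=\tfrac13+\tfrac23J_0(\sqrt3\,\Omega t)+O\big((t_x/\Omega)^{2/3}\big),
\end{equation}
uniformly in $t$ and $\phi$. At strong coupling the damping is therefore algebraic and independent of $\phi$ to leading order, and it is never followed by a revival larger than the error term. We obtain the corresponding law for every number of legs and show that the error cannot be improved. To our knowledge, no bound uniform in both time and flux was previously available. Our starting point is the bandwidth formula of Avron, van Mouche, and Simon~\cite{AvMS} and its extension by Gorodetski and Kleptsyn~\cite{GK}. We turn these spectral identities into an approximate conservation law, in the spirit of Mazur's bound~\cite{Mazur}, which replaces the analysis of individual resonances.

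Section~\ref{sec:model} introduces the model, and Sec.~\ref{sec:setup} establishes the conservation law. In Sec.~\ref{sec:result}, we prove the damping law and its optimality and compare it with the measurements. Section~\ref{sec:conclusion} gives a summary and outlook.

\section{Theoretical model}\label{sec:model}

We consider non-interacting atoms in the equilateral tube of Ref.~\cite{Han22}, with $\rho\ge3$ legs:
\begin{equation}
\hat H/\hbar=\sum_{j,s}\Big[-t_x\,\hat a^\dagger_{j+1,s}\hat a_{j,s}+\frac\Omega2e^{i(\phi j+\phi_\mathrm{L}/\rho)}\hat a^\dagger_{j,s+1}\hat a_{j,s}+\mathrm{h.c.}\Big].
\end{equation}
Here $j\in\mathbb Z$, and $s$ is taken modulo $\rho$. Initially all atoms are in leg $1$. Their lattice momentum distribution $\nu(q)$ satisfies $\int\nu\,dq/2\pi=1$ and $\nu\le M$, and a filled band has $\nu=1$. We denote by $n_s(t)$ the fraction of atoms in leg $s$, averaged over a uniformly distributed $\phi_\mathrm{L}$.

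The interleg hopping is diagonal in the states $\rho^{-1/2}\sum_se^{-i\kappa(s-1)}|s\rangle$, $\kappa\in2\pi\mathbb Z/\rho$. We measure time in units of $2/\Omega$ until Sec.~\ref{sec:exp}. Sector $\kappa$ is then the Aubry-Andr\'e chain
\begin{equation}
H(\theta)=h-\lambda T,\qquad h=2\cos\Theta,\qquad T=U+U^\dagger,\qquad\lambda=2t_x/\Omega,
\end{equation}
where $\theta=\kappa+\phi_\mathrm{L}/\rho$, $U|j\rangle=|j+1\rangle$, and $\Theta|j\rangle=(\theta+j\phi)|j\rangle$. A function of $\theta$, used as an operator, always means that function of $\Theta$, and $\nu$ is regarded as a function of $U$. We write $u_t=e^{-iHt}$ and use a tilde for the shift $\theta\to\theta+p$. On the operators generated by $U$ and functions of $\Theta$,
\[
\tau(X)=\int_0^{2\pi}\frac{d\theta}{2\pi}\langle0|X(\theta)|0\rangle
\]
is a normalized trace.

The amplitude from leg $1$ to leg $s$ is $\rho^{-1}\sum_\kappa e^{-i\kappa(s-1)}u_t(\theta)$. The sum over $\kappa$ and the average over $\phi_\mathrm{L}$ make $\theta$ uniform. The $\theta$ average of $\tilde u_t^\dagger u_t$ commutes with $U$, so the initial state enters only through $\nu$. We obtain
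\begin{equation}\label{eq:ns}
n_s(t)=\frac1\rho\sum_pe^{ip(s-1)}\,\tau(\nu W_t),\qquad W_t=\tilde u_t^\dagger u_t,
\end{equation}
where $p$ runs over the multiples of $2\pi/\rho$ in $(-\pi,\pi]$.

At $\lambda=0$ we have $W_t=e^{it\Phi}$, with $\Phi(\theta)=\tilde h-h=-4\sin(p/2)\sin(\theta+p/2)$. Equation~(\ref{eq:ns}) then reduces to
\begin{equation}\label{eq:bessel}
n_s^\mathrm{B}(t)=\frac1\rho\sum_pe^{ip(s-1)}J_0\big(4t\sin(p/2)\big).
\end{equation}
In the original units, the argument of $J_0$ is $2\Omega t\sin(p/2)$. For $\lambda>0$, the deviation of mode $p$ from Eq.~(\ref{eq:bessel}) is
\begin{equation}
\mathcal E_p(t)=\tau\big(\nu\Lambda e^{it\Phi}\big),\qquad\Lambda=W_te^{-it\Phi}-1 .
\end{equation}
The identity $[H,u_t]=0$ and Duhamel's formula give two elementary bounds in operator norm, for $t\ge0$:
\begin{equation}\label{eq:elem}
\|[h,u_t]\|\le4\lambda,\qquad\|\Lambda\|\le\min(2,4\lambda t).
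\end{equation}

\section{Analytical setup}\label{sec:setup}

\subsection{Rational flux}

We write $A\lesssim B$ for $A\le KB$, where $K$ may depend on $p$ but not on $\phi$, $t$, $\lambda$, or $\nu$. We take $\lambda$ small, since our upper bounds are otherwise trivial, and set
\[
\delta=\lambda^{2/3},\qquad\text{so that}\qquad\lambda\delta^{-1/2}=\lambda^{1/2}\delta^{1/4}=\delta .
\]
The norms $\|X\|_1=\tau(|X|)$ and $\|X\|_2=\tau(X^\dagger X)^{1/2}$ satisfy H\"older's inequality. For a function $f$ of $\theta$, they are the usual norms for $d\theta/2\pi$, and $\|Xf\|_2^2=\int|f|^2\,\|X|0\rangle\|^2\,d\theta/2\pi$.

At fixed $t$, the Dyson series shows that $\mathcal E_p$ is continuous in $\phi$. It therefore suffices to prove the upper bounds for $\phi=2\pi P/Q$ in lowest terms, with $Q\ge3$ odd and constants independent of $P$ and $Q$. By Bloch's theorem, our operators become $Q\times Q$ matrices depending on $(\theta,q)$. Here $U$ is $e^{iq}$ times the cyclic shift, and $\tau$ is the average of $Q^{-1}\Tr$.

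We use two published facts. The first is Chambers' relation~\cite{Chambers}: for a monic polynomial $\Delta$ independent of $\theta$ and $q$,
\begin{equation}\label{eq:chambers}
\det(E-H)=\Delta(E)-2\cos Q\theta+2\lambda^Q\cos Qq .
\end{equation}
The second concerns the set $\Sigma=\{E:|\Delta(E)|\le2-2\lambda^Q\}$, which is the intersection over all phases of the spectra of the almost Mathieu operator at this frequency. For $0<\lambda<1$, its length is~\cite{AvMS}
\begin{equation}\label{eq:avms}
|\Sigma|=4-4\lambda .
\end{equation}
By Eq.~(\ref{eq:chambers}), all roots of $\Delta(E)=c$ are real when $|c|\le2+2\lambda^Q$. Hence they are simple when $|c|<2+2\lambda^Q$.

\subsection{Conservation of the direction of circulation}

The velocity around the tube is $V=\partial_\theta H=-2\sin\Theta$, and its direction is $S_0=\operatorname{sgn}V$. For almost every $(\theta,q)$, the eigenvalues $E_n$ of $H$ are simple and $\partial_\theta E_n\neq0$. We define
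\[
S=\sum_n\operatorname{sgn}(\partial_\theta E_n)\,|E_n\rangle\langle E_n|,\qquad D=|V|^{1/2}(S-S_0).
\]
The operator $S$ is exactly conserved, and $D$ measures how far it is from $S_0$. First-order resonances occur at the energies $\pm E_g$, where $E_g=2\cos(\phi/2)$. Let $\Pi_\eta$ be the spectral projector of $H$ onto energies at distance at least $\eta$ from $\pm E_g$.

\begin{lemma}\label{lem:1}
We have $\|D\|_2^2\le8\lambda/\pi$, and $\|D\Pi_\eta\|_2^2\lesssim\lambda^2/\eta$ for $0<\eta\le1$.
\end{lemma}

\begin{proof}
Let $g\ge0$ be a function of energy. By the Hellmann-Feynman theorem, $\tau(g(H)SV)$ is the average of $Q^{-1}\sum_ng(E_n)|\partial_\theta E_n|$. As $\theta$ goes around the circle, Eq.~(\ref{eq:chambers}) shows that the eigenvalues sweep $2Q$ times through a set containing $\Sigma$. Thus $\tau(g(H)SV)\ge\pi^{-1}\int_\Sigma g$. Since $D^\dagger D=S|V|S-SV-VS+|V|$, and $S$ commutes with $H$ and squares to one,
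\begin{equation}\label{eq:key}
\tau\big(g(H)D^\dagger D\big)\le2\tau\big(g(H)|V|\big)-\frac2\pi\int_\Sigma g\,dE .
\end{equation}
Taking $g=1$ and using $\tau(|V|)=4/\pi$ and Eq.~(\ref{eq:avms}) proves the first bound. This also implies the second bound for $\eta<8\lambda$.

For $\eta\ge8\lambda$, we choose
\[
g(E)=\prod_\pm\frac{(E\mp E_g)^2}{(E\mp E_g)^2+\eta^2},
\]
so that $\Pi_\eta\le4g(H)$. This function is analytic and uniformly bounded for $|\mathrm{Im}\,E|\le\eta/2$, and the integral of $|1-g|$ along either edge of that strip is $O(\eta)$. We show that both terms on the right of Eq.~(\ref{eq:key}) equal $\frac2\pi\int_{-2}^2g\,dE+O(\lambda^2/\eta)$, which completes the proof.

For the first term, put $G_z=(z-h)^{-1}$ with $|\mathrm{Im}\,z|=\eta/2$. Then
\[
(z-H)^{-1}=G_z-\lambda G_zTG_z+\lambda^2G_zT(z-H)^{-1}TG_z .
\]
Multiply by $|V|$ and take the trace. The term linear in $\lambda$ vanishes. The last term is at most $8\lambda^2\eta^{-1}\tau(|V||G_z|^2)\lesssim\lambda^2/\eta^2$. Cauchy's formula for $1-g$ now gives
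\[
\tau\big(g(H)|V|\big)=\tau\big(g(h)|V|\big)+O(\lambda^2/\eta)=\frac1\pi\int_{-2}^2g\,dE+O(\lambda^2/\eta).
\]

For the second term, we use the alternation of parities found in Ref.~\cite{AvMS} and applied to polynomial weights in Ref.~\cite{GK}. We derive the form that we need. Let $H_0$ be $H$ at $\theta=q=0$, with eigenvalues $e_1>\dots>e_Q$. By Eq.~(\ref{eq:chambers}), the endpoints of $\Sigma$ are $\pm e_n$. The point $e_n$ is an upper endpoint for odd $n$ and a lower endpoint for even $n$, and the opposite holds for $-e_n$. If $G$ is the odd antiderivative of an even function $g$, then
\[
\int_\Sigma g\,dE=2\sum_n(-1)^{n-1}G(e_n).
\]

The reflection $R|j\rangle=|-j\rangle$ commutes with $H_0$. The $e_n$ remain simple for $0<\lambda<1$, so their parities $\sigma_n$ do not depend on $\lambda$. As $\lambda\to0$, $e_1$ tends to an even level, while $e_{2l}$ and $e_{2l+1}$ merge into a level with one even and one odd state. Hence $\sigma_1=1$ and $\sigma_{2l}=-\sigma_{2l+1}$. Directly, $\sum_n\sigma_ne_n=\Tr(RH_0)=2-2\lambda$, and by Eq.~(\ref{eq:avms}) this equals $\sum_n(-1)^{n-1}e_n$. The difference of these two sums is $\sum_l(\sigma_{2l}+1)(e_{2l}-e_{2l+1})$, which forces $\sigma_n=(-1)^{n-1}$. Therefore
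\begin{equation}\label{eq:reflect}
\int_\Sigma g\,dE=2\Tr[R\,G(H_0)].
\end{equation}

We expand Eq.~(\ref{eq:reflect}) in $\lambda$ using Cauchy's formula and the Neumann series, which converges for $\eta\ge8\lambda$. Order $n$ is a sum over nearest-neighbor paths $j_0,\dots,j_n=-j_0$ modulo $Q$. There are exactly $2^n$ such paths, because $Q$ is odd. Each contributes $(-\lambda)^n$ times the divided difference of $G$ at the energies $2\cos(j_i\phi)$.

Order zero gives $G(2)$. At first order $2j_0=\pm1$ modulo $Q$, so the two energies coincide and equal $E_g$ or $-E_g$. This term vanishes because $g(\pm E_g)=0$. For $n\ge2$, the divided difference is at most $\sup|G^{(n)}|/n!\lesssim(2/\eta)^{n-1}$. Summing these terms gives $\int_\Sigma g=2G(2)+O(\lambda^2/\eta)$, as required.
\end{proof}

\subsection{Nearly conserved observables}

For a Lipschitz function $k$, put $N(k)=\|k(H)-k(h)\|_2$ and $L_k(E)=\sup_{E'}|k(E')-k(E)|/|E'-E|$. Since $\|(H-2\cos\theta)|0\rangle\|\le2\lambda$, the spectral theorem gives
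\begin{equation}\label{eq:N}
N(k)^2\le4\lambda^2\int L_k(2\cos\theta)^2\,\frac{d\theta}{2\pi}.
\end{equation}
We also define $F(E)=\max(4-E^2,0)^{1/2}$, so that $|V|=F(h)$.

\begin{lemma}\label{lem:2}
The following bounds hold for all real $t$.

(a) $\|[V,u_t]\|_1\lesssim\delta$.

(b) Let $k$ and $m$ be Lipschitz functions, with $0\le m\le1$ and $m=1$ on the support of $k$. Suppose that $F\ge v>0$ on the support of $m$. Then
\[
\|[k(h),u_t]\|_2+\|[S_0k(h),u_t]\|_2\lesssim N(k)+\|k\|_\infty N(m)+v^{-1/2}\|Dk(H)\|_2 .
\]
\end{lemma}

\begin{proof}
(a) We compare $V$ with the conserved operator $F(H)S$:
\[
V-F(H)S=[F(h)-F(H)]S-|V|^{1/2}D .
\]
By Weyl's inequality, the eigenvalues of $H$ lie within $2\lambda$ of those of $h$. An energy interval of length $O(\delta)$ therefore has weight $O(\delta^{1/2})$ for both operators. Lemma~\ref{lem:1} gives
\[
\|D\|_1\le\|D\Pi_\delta\|_2+\|D\|_2\|1-\Pi_\delta\|_2\lesssim\lambda\delta^{-1/2}+\lambda^{1/2}\delta^{1/4}\lesssim\delta .
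\]
Replacing $F$ by $\max(F,\delta^{1/2})$ changes $F(h)$ and $F(H)$ by $O(\delta)$ in $\|\cdot\|_1$. The new function has Lipschitz constant $O(\delta^{-1/2})$, so Eq.~(\ref{eq:N}) gives $\|F(h)-F(H)\|_1\lesssim\delta$.

(b) The operators $k(H)$ and $Sk(H)$ are conserved, so it suffices to bound $\|(S-S_0)k(H)\|_2$. Insert $1=m(h)+[1-m(h)]$ on the left. The first part is at most $v^{-1/2}\|Dk(H)\|_2$. For the second, note that $[1-m(h)]k(H)=[m(H)-m(h)]k(H)$. Since $S$ commutes with $k(H)$ and $S_0$ commutes with $m(h)$, this part is at most $2\|k\|_\infty N(m)$.
\end{proof}

Both lemmas apply to $\tilde H$ after a shift of $\theta$.

\section{Results and Discussions}\label{sec:result}

\subsection{Damping law}

\begin{theorem}
Let $\alpha=2/3$ for odd $\rho$ and $\alpha=1/2$ for even $\rho$. There is a constant $K_\rho$, depending only on $\rho$, such that
\begin{equation}\label{eq:main}
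|n_s(t)-n_s^\mathrm{B}(t)|\le K_\rho M\lambda^\alpha
\end{equation}
for every flux $\phi$, time $t\ge0$, leg $s$, coupling $\lambda>0$, and distribution $\nu\le M$. For $\nu=1$ and every sufficiently small $\lambda$, there are $\phi$, $t$, and $s$ for which the left side is at least $\lambda^\alpha/K_\rho$.
\end{theorem}

Since $\mathcal E_0=0$, Eq.~(\ref{eq:main}) follows from
\begin{equation}\label{eq:modes}
|\mathcal E_p(t)|\lesssim M\lambda^{2/3}\quad(0<|p|<\pi),\qquad|\mathcal E_\pi(t)|\lesssim M\lambda^{1/2}.
\end{equation}
We prove these bounds for any fixed $p$ and any complex $\nu$ with $|\nu|\le M$, and we set $M=1$ by linearity.

The method is stationary phase with an operator-valued amplitude. From $\partial_\theta u_t=-i\int_0^tu_{t-t'}Vu_{t'}\,dt'$ and $\Phi'=\tilde V-V$, we find $\partial_\theta\Lambda=it\,\Xi\,e^{-it\Phi}$, where
\begin{equation}\label{eq:Xi}
\Xi=\tilde u_t^\dagger[\tilde V,u_t]+\frac1t\int_0^t\Big(\tilde u^\dagger_{t-t'}[\tilde V,\tilde u^\dagger_{t'}]u_t-\tilde u_t^\dagger u_{t-t'}[V,u_{t'}]\Big)dt' .
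\end{equation}
Let $\chi(\theta)$ be a smooth cutoff that vanishes near the zeros of $\Phi'$, and put $f=\chi/\Phi'$. Because $\nu$ does not depend on $\theta$, integration by parts gives
\begin{equation}\label{eq:ibp}
\big|\tau(\nu Ze^{it\Phi}\chi)\big|\le t^{-1}\big(\|(\partial_\theta Z)f\|_1+\|Zf'\|_1\big)
\end{equation}
for any smooth family $Z$. Below, $Y$ and $Y'$ denote products of a bounded number of propagators of $H$ or $\tilde H$, at arbitrary real times.

\subsection{Modes with $p\ne\pi$}

The function $\Phi'$ has the two simple zeros $\theta_*=\pm\pi/2-p/2$. Neither $\sin\theta$ nor $\sin(\theta+p)$ vanishes there. Write $x=\theta-\theta_*$, and fix $c>0$ such that these sines and $\Phi''$ are nonzero for $|x|\le5c$. Let $I=\{|x|\le4c\}$. Let $\mathcal N$ be the set of at most eight angles at which $2\cos\theta$ or $2\cos(\theta+p)$ equals $\pm E_g$.

We call a smooth cutoff $w$ {\it admissible} if $0\le w\le1$, $w$ is supported in $I$ at distance at least $\delta$ from $\mathcal N$, and $\|w'\|_2^2\lesssim1/\delta$. We need three estimates near $\theta_*$.

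{\it (i) Admissible cutoffs are nearly conserved:}
\begin{equation}\label{eq:i}
\|[w,Y]\|_2\lesssim\delta .
\end{equation}
Indeed, $w=k(h)(1\pm S_0)/2$ for a function $k$ with $\int|k'|^2dE\lesssim1/\delta$. The function $L_k$ is bounded by the Hardy-Littlewood maximal function of $k'$, and is $O(1)$ near $E=\pm2$. The $L^2$ maximal inequality and Eq.~(\ref{eq:N}) give $N(k)\lesssim\lambda\delta^{-1/2}=\delta$. The support of $k$ is at distance $\gtrsim\delta$ from $\pm E_g$, so $\|Dk(H)\|_2\lesssim\delta$ by Lemma~\ref{lem:1}. Lemma~\ref{lem:2}(b), with a fixed $m$, gives $\|[w,u_t]\|_2\lesssim\delta$. The same holds for $\tilde u_t$, and the Leibniz rule gives Eq.~(\ref{eq:i}).

{\it (ii) Between admissible cutoffs, backscattering enters quadratically:}
\begin{equation}\label{eq:ii}
\|w\,\Xi\,wf\|_1\lesssim\lambda\|f\|_1+\delta^2\|f\|_\infty .
\end{equation}
Each term of $\Xi$ has the form $Y[A,u]Y'$, where $A$ is $V$ or $\tilde V$ and $u$ is a single propagator. Suppose that $u$ is generated by $H$; for $\tilde H$, replace $h$ by $\tilde h$. On $I$, the angle $\theta$ is a smooth function of $h$. Hence $A=A_1(h)+A_2$, where $A_1$ is a fixed smooth function of compact support and $A_2$ vanishes on $I$.

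The Fourier representation of $A_1$ and Eq.~(\ref{eq:elem}) give $\|[A_1(h),u]\|\lesssim\lambda$. This yields the first term of Eq.~(\ref{eq:ii}). The commutator with $A_2$ produces two operators of the form
\[
wYA_2Y'w=[w,Y]A_2[Y',w].
\]
By Eq.~(\ref{eq:i}), each has $\|\cdot\|_1\lesssim\delta^2$, which yields the second term.

{\it (iii) The amplitude $\Lambda$ is small near $\theta_*$.} Let $\delta\le y\le c$. Let $B(\theta)\ge0$ be supported in $|x|\le3y$ at distance at least $2\delta$ from $\mathcal N$, with $\|B\|_1\lesssim1$ and $\|B\|_\infty\lesssim1/\delta$. Then
\begin{equation}\label{eq:iii}
\|\Lambda B\|_1+\|B\Lambda\|_1\lesssim a(y):=\min\big\{1,\ \lambda t,\ (\lambda t)^{1/2}(y^{1/2}+\delta^{1/4})\big\}.
\end{equation}
The first two entries follow from Eq.~(\ref{eq:elem}). For the third, unitarity of $W_t$ gives
\[
\|\Lambda|0\rangle\|^2=\|\Lambda^\dagger|0\rangle\|^2=2-2\,\mathrm{Re}\big[e^{-it\Phi(\theta)}\langle0|W_t|0\rangle\big].
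\]
Let $\psi_j=\langle j|u_t|0\rangle$, and let $h_j$ and $\Phi_j$ be the values of $h$ and $\Phi$ at $\theta+j\phi$. Since $\partial_tW_t=i\tilde u_t^\dagger\Phi u_t$, the time derivative of the expression above is at most $2\sum_j|\tilde\psi_j||\psi_j||\Phi_j-\Phi_0|$.

Put $d_j=|h_j-h_0|$. Equation~(\ref{eq:elem}) gives $\sum_jd_j^2|\psi_j|^2\le16\lambda^2$, and likewise with tildes. We split the sum over $j$ into two parts.
\begin{itemize}
\item If $\theta+j\phi\in I$ modulo $2\pi$, Taylor's formula gives $|\Phi_j-\Phi_0|\lesssim yd_j+d_j\tilde d_j$. By the Cauchy-Schwarz inequality, these sites contribute $O(\lambda y+\lambda^2)=O(\lambda y)$.
\item On the other sites we use $|\Phi_j-\Phi_0|\le d_j+\tilde d_j$. They contribute $O(\lambda\epsilon+\lambda\tilde\epsilon)$, where $\epsilon(\theta)^2$ is the sum of $|\psi_j|^2$ over these sites.
\end{itemize}
Take an admissible $w$ equal to one on the support of $B$. The integral of $\epsilon^2$ over that support is $O(\|[u_t,w]\|_2^2)=O(\delta^2)$. Thus $\int B\epsilon\,d\theta\lesssim\|B\|_2\,\delta\lesssim\delta^{1/2}$, and the same holds for $\tilde\epsilon$. Integrating in time gives
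\[
\|\Lambda B^{1/2}\|_2^2=\|B^{1/2}\Lambda\|_2^2\lesssim\lambda t\,(y+\delta^{1/2}),
\]
and H\"older's inequality proves Eq.~(\ref{eq:iii}).

We now combine these estimates. Set $r=\max(\delta,t^{-1/2})$. If $r>c/2$, then $t\lesssim1$ and $|\mathcal E_p|\lesssim\lambda$. Otherwise, we insert a smooth partition of unity into $\mathcal E_p$. Around each $\theta_*$, it has a core supported in $|x|\le2r$ and shells $\chi_y$ supported in $y/2\le|x|\le2y$. Here $y=2r,4r,\dots\le c$ and $|\chi_y'|\lesssim1/y$. The remaining piece has bounded derivative and is supported where $|\Phi'|\gtrsim1$.

{\it Remaining piece.} We have $\tilde V=V\cos p-h\sin p$, so Lemma~\ref{lem:2}(a) and Eq.~(\ref{eq:elem}) give $\|\Xi\|_1\lesssim\delta$. Equation~(\ref{eq:ibp}) with $Z=\Lambda$ bounds this contribution by $O(\delta+\|\Lambda\|/t)=O(\delta)$.

{\it Core.} Discarding the angles within $2\delta$ of $\mathcal N$ costs $O(\delta)$. By Eq.~(\ref{eq:iii}), the rest contributes $O(r\,a(r))$.

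{\it Shells.} Choose an admissible $w$ supported in $|x|\le3y$ at distance at least $2\delta$ from $\mathcal N$, with $|w'|\lesssim1/\delta$ and $\|w'\|_1\lesssim1$. We require $w=1$ on the support of $\chi_y$, except within $3\delta$ of $\mathcal N$. Since
\[
\Lambda-w\Lambda w=\Lambda(1-w^2)+[\Lambda,w]w,
\]
Eq.~(\ref{eq:i}) shows that replacing $\Lambda$ by $w\Lambda w$ costs $O(\|(1-w^2)\chi_y\|_1+\delta y^{1/2})$. These costs sum to $O(\delta)$.

We apply Eq.~(\ref{eq:ibp}) with $Z=w\Lambda w$ and $f=\chi_y/\Phi'$. Here $|f|\lesssim1/y$ and $|f'|\lesssim1/y^2$ on a set of length $O(y)$. Equation~(\ref{eq:ii}) controls the term containing $\Xi$. Equation~(\ref{eq:iii}), with $B=|w'|$ and $B=yw|f'|$, controls the other terms. The shell contributes at most a constant times
\[
\lambda+\delta^2/y+a(y)/(ty).
\]

There are $O(\ln\lambda^{-1})$ shells, and $a(y)\le(y/r)^{1/2}a(r)$. Using $1/(tr)\le r$, we obtain $|\mathcal E_p|\lesssim\delta+r\,a(r)$. Finally,
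\[
r\,a(r)\le
\begin{cases}
\lambda t^{1/2}\le\delta, & t\le\delta^{-1},\\
\lambda^{1/2}(t^{-1/4}+\delta^{1/4})\le2\delta, & \delta^{-1}\le t\le\delta^{-2},\\
\delta, & t\ge\delta^{-2}.
\end{cases}
\]
This proves the first bound in Eq.~(\ref{eq:modes}).

\subsection{Mode with $p=\pi$}

This mode occurs only for even $\rho$. Now $\tilde h=-h$, $\tilde V=-V$, and $\Phi'=-2V$, so the stationary points lie at the band edges. By Eq.~(\ref{eq:elem}), we may assume $t\ge1$. Set $r=\max(\lambda^{1/2},t^{-1/2})$. We partition the circle smoothly into a core with $|V|\le2r$ and dyadic shells $\chi_y$ with $y/2\le|V|\le2y$.

The core contributes $O(r\|\Lambda\|)=O(\lambda^{1/2})$. On each shell we apply Eq.~(\ref{eq:ibp}) with $Z=\Lambda$. The terms containing $f'$ sum to $O(\|\Lambda\|/(tr))=O(\lambda^{1/2})$. It remains to bound $\sum_y\|\Xi f\|_1$. We have $\|f\|_2\lesssim y^{-1/2}$ and $[V,u]Y=[V,uY]-u[V,Y]$. It is therefore enough to estimate $\|[V,Y]1_y\|_2$, where $1_y$ is the indicator of the shell.

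Take $k=F\,\zeta(F/y)$ and $m=\zeta_1(F/y)$. The fixed smooth cutoff $\zeta$ equals one on $[\frac14,4]$ and is supported in $[\frac18,8]$. The cutoff $\zeta_1$ equals one on $[\frac18,8]$ and is supported in $[\frac1{16},16]$. At $E=2\cos\theta$, both $L_k$ and $yL_m$ are $O(\min(1/y,\,y/V^2))$. Equation~(\ref{eq:N}) gives $N(k)+yN(m)\lesssim\lambda y^{-1/2}$.

Let $\beta_y$ be the $\|\cdot\|_2$ norm of $D$ times the spectral projector of $H$ onto the support of $k$. Since $k$ is even, Lemma~\ref{lem:2}(b) applies equally to $u$ and $\tilde u$ and gives
\[
\|[S_0k(h),Y]\|_2\lesssim\lambda y^{-1/2}+y^{1/2}\beta_y .
\]

The remainder $V-S_0k(h)$ vanishes where $y/4\le|V|\le4y$. If $\theta$ lies in the shell and site $j$ lies outside this range, then
\[
y|V_j|\lesssim|V_j^2-V_0^2|\le4|h_j-h_0| .
\]
Since $\|[h,Y]\|\lesssim\lambda$, it follows that $\|[V-S_0k(h),Y]1_y\|_2\lesssim(\lambda/y)\,y^{1/2}$. Together, these bounds give
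\[
\|\Xi f\|_1\lesssim\lambda/y+\beta_y .
\]

For at most nine shells, $F(E_g)$ lies in $[y/16,16y]$, and there we use $\beta_y\le\|D\|_2\lesssim\lambda^{1/2}$. For every other shell, the support of $k$ is at distance $\gtrsim y^2$ from $\pm E_g$, so Lemma~\ref{lem:1} gives $\beta_y\lesssim\lambda/y$. The sum over shells is $O(\lambda/r+\lambda^{1/2})=O(\lambda^{1/2})$. This completes the proof of Eqs.~(\ref{eq:modes}) and (\ref{eq:main}).

\subsection{Optimality of the exponents}

Let $\nu=1$ and $0<p\le\pi$. We show that suitable fluxes produce frequencies outside the range $|\omega|\le\omega_*=4\sin(p/2)$ present in the Bessel law.

Let $\Gamma(\omega)=\int\hat\Gamma(t)e^{i\omega t}dt$ be a smooth bump supported outside that range, and put $X=\int\hat\Gamma(t)W_t\,dt$. Cyclicity of the trace gives $\tau(W_t^\dagger W_{t'})=\tau(W_{t'-t})$. The Bessel function contributes $\int|\Gamma(\Phi)|^2d\theta/2\pi=0$ to $\tau(X^\dagger X)$. Since $\mathcal E_p(-t)=\overline{\mathcal E_p(t)}$, we obtain
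\begin{equation}\label{eq:lower}
\int|\langle0|X|0\rangle|^2\,\frac{d\theta}{2\pi}\le\tau(X^\dagger X)\le\Big(\int|\hat\Gamma|\,dt\Big)^2\sup_{t\ge0}|\mathcal E_p(t)| .
\end{equation}
We give $\Gamma$ a fixed shape and width $\gamma$. Then $\int|\hat\Gamma|dt=O(1)$ and $\int|t\hat\Gamma|dt=O(1/\gamma)$.

Suppose that there is a vector $\psi=|0\rangle+O(\varepsilon)$ with $\|(H-e)\psi\|=O(\varepsilon\gamma)$, and a similar vector for $\tilde H$ with energy $\tilde e$. Then
\[
\langle0|W_t|0\rangle=e^{i(\tilde e-e)t}+O(\varepsilon+\varepsilon\gamma|t|),\qquad\langle0|X|0\rangle=\Gamma(\tilde e-e)+O(\varepsilon).
\]
If $\varepsilon$ is small and $\Gamma(\tilde e-e)=1$ on an interval of $\theta$ of length $\ell$, Eq.~(\ref{eq:lower}) gives $\sup_t|\mathcal E_p|\gtrsim\ell$. We construct $\psi$ from the amplitudes and energy
\[
\psi_0=1,\qquad\psi_{\pm1}=\frac{-\lambda}{h_0-h_{\pm1}},\qquad\psi_{\pm2}=\frac{-\lambda\psi_{\pm1}}{h_0-h_{\pm2}},\qquad e=h_0-\lambda(\psi_1+\psi_{-1}).
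\]

{\it Odd $\rho$.} Take $p=2\pi/\rho$, $\phi=\pi+p-2\delta$, and $\theta=-(\pi+p)/2+x$ with $|x|\le\delta/2$. With $v=2\cos(p/2)$,
\[
h_0-h_1=2v(x-\delta)+O(\delta^2),\qquad\tilde h_0-\tilde h_{-1}=2v(x+\delta)+O(\delta^2).
\]
The differences $h_0-h_{-1}$, $h_0-h_2$, $\tilde h_0-\tilde h_1$, and $\tilde h_0-\tilde h_{-2}$ stay bounded away from zero, since $\sin p\,\cos(p/2)\neq0$. We omit $\psi_{-2}$ for $H$ and $\tilde\psi_2$ for $\tilde H$. The largest remaining amplitude off site $0$ is $O(\lambda^{1/3})$, and substitution gives residuals $O(\lambda^{5/3})$. We may thus take $\gamma=\delta^2$ and $\varepsilon=\lambda^{1/3}$. Using $\lambda^2=\delta^3$,
\[
\tilde e-e=\omega_*+\frac{\delta^4}{v(\delta^2-x^2)}+O(x^2+\lambda^2).
\]
When $|x|$ is at most a small constant times $\delta$, this lies in $\omega_*+[\delta^2/2v,\,2\delta^2/v]$. Choosing $\Gamma=1$ there gives $\sup_t|\mathcal E_p|\gtrsim\lambda^{2/3}$.

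{\it Even $\rho$.} Take $p=\pi$, $\phi=A\lambda^{1/2}$, and $|\theta|\le\lambda^{1/2}/(2A)$, where $A$ is a large constant. For $|j|=1,2$ and small $\lambda$, we have $h_0-h_j=j^2A^2\lambda\,[1+O(A^{-2})]$. Hence $\psi=|0\rangle+O(A^{-2})$, and the residual is $O(\lambda A^{-4})$. We take $\gamma=\lambda/A^2$ and $\varepsilon=A^{-2}$. Conjugation by $(-1)^j$ maps $\tilde H$ to $-H$, so $\tilde e=-e$. Then $e-\tilde e$ lies in $4+[3\gamma,5\gamma]$, outside the Bessel range, and $\sup_t|\mathcal E_\pi|\gtrsim\lambda^{1/2}$.

In both cases $\mathcal E_p=\sum_se^{-ip(s-1)}(n_s-n_s^\mathrm{B})$, so some leg deviates by at least $|\mathcal E_p|/\rho$. This completes the proof of the theorem.

\subsection{Consequences and comparison with experiment}\label{sec:exp}

We return to the original units. For three legs, the theorem gives Eq.~(\ref{eq:three}), and $n_2$ and $n_3$ both equal $\frac13-\frac13J_0(\sqrt3\,\Omega t)$ to the same accuracy. The envelope decays as $(\Omega t)^{-1/2}$ until $\Omega t\sim\lambda^{-4/3}$. After that, the populations stay within $O(M\lambda^{2/3})$ of $1/3$ forever. For irrational $\phi/2\pi$ and a translation-invariant initial state, the average along the tube reproduces the average over $\phi_\mathrm{L}$~\cite{Liang}. The same law then holds in a single tube without any phase noise.

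The flux appears at leading order in the momentum distribution instead. Since $U^{-n}\Theta U^n=\Theta+n\phi$, its $n$th harmonic is $\tau(\nu U^nW_t)$ with $p=n\phi$. For $n\phi\notin\pi\mathbb Z$, Eq.~(\ref{eq:modes}) gives, at all times,
\[
\langle e^{inq}\rangle_t=\langle e^{inq}\rangle_0\,J_0\big(2\Omega t\sin(n\phi/2)\big)+O(M\lambda^{2/3}),
\]
with a constant that depends on $n\phi$.

The experiment of Ref.~\cite{Han22} has $t_x=2\pi\times298$~Hz and $\Omega=11.7t_x$. The first two extrema of $J_0(\sqrt3\,\Omega t)$ after the quench then occur at $101$ and $185~\mu$s, with values $-0.403$ and $0.300$. Exponential envelopes through these points have time constants of $111$ and $154~\mu$s, respectively. The measured constants for the tube range from about $100$ to $230~\mu$s. (We read the entries of Table~I of Ref.~\cite{Han22} as microseconds, in line with its text.) The Bessel law thus gives the observed scale without a fitted parameter, and it implies that a fitted time constant depends on the fitting window. This comparison is only indicative. We have not evaluated $K_3$, the experimental value $\lambda\approx0.17$ is only moderately small, and the experiment has a detuning of leg $2$ that our model omits.

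\section{Conclusion}\label{sec:conclusion}

We proved that the flux-averaged quench of a strongly coupled Hall tube follows a Bessel law at all times and for every magnetic flux. The worst-case correction is of order $(t_x/\Omega)^{2/3}$ for an odd number of legs and $(t_x/\Omega)^{1/2}$ for an even number. Uniformity in the flux comes from the exact bandwidth of Harper's operator, which limits the total backscattering caused by all resonances together. The argument uses equal interleg couplings, zero detunings, and the absence of interactions, and extending it beyond these conditions remains open. The predicted $t^{-1/2}$ envelope could be tested by increasing $\Omega/t_x$ in the existing apparatus.

\end{document}
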